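\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qv}{\mathbb{Q}(v)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\W}{\widehat{W}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\sqnr}{\widehat{S}_q(n,r)}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The affine $q$-Schur algebra via the periodic basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that, for $n\ge r$, the affine $q$-Schur algebra is the image of an extended quantum affine $\mathfrak{gl}_n$ acting on tensor space. We give a short, self-contained proof. The periodic basis of the affine Hecke algebra identifies tensor space with a sum of $q$-permutation modules, in such a way that the generators of the quantum group become left multiplications. Surjectivity then reduces to a computation on one weight space. The double centralizer property follows at once.
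\end{abstract}

\maketitle

\section*{Introduction}

The $q$-Schur algebra $S_q(n,r)$ can be described in two ways: as the endomorphism algebra of a sum of $q$-permutation modules for the Hecke algebra of the symmetric group \cite{DJ}, and as the image of the quantum group $U(\mathfrak{gl}_n)$ on a tensor power of its natural module \cite{J,BLM,G96}. Green \cite{G} gave affine versions of both descriptions, for $n\ge r\ge3$. The first uses the extended affine Hecke algebra $\cH$ and produces the affine $q$-Schur algebra $\sqnr$. The second uses a Hopf algebra $U$, a quantum affine $\mathfrak{gl}_n$ with an extra grouplike generator $R$, acting on the $r$-th tensor power of an infinite dimensional space $V$. His main theorem \cite[Theorem 3.4.8]{G} says that over $\qv$ the image of $U$ in $\End(V^{\otimes r})$ is isomorphic to $\sqnr$.

Green's proof uses a basis and a presentation of $\sqnr$, the corresponding theorem in finite type, a verification of the Hecke relations on a weight space, and specialization at $v=1$. For $n>r$, surjectivity onto $\sqnr$ also follows from Lusztig's theorem on aperiodic canonical basis elements \cite[Theorem 8.2]{L99}; see \cite[\S1.5]{DG}. Varagnolo and Vasserot \cite{VV} use the Bernstein presentation to make $\cH$ act on $V^{\otimes r}$, and identify the result with a sum of $q$-permutation modules. Deng, Du and Fu \cite[Chapter 3]{DDF} check that this action commutes with a double Ringel--Hall algebra. They then show, by a triangular decomposition of $\sqnr$, that the latter algebra maps onto $\sqnr$, with no need for $n\ge r$. The recent work of Fu and Hu \cite{FH} on the other centralizer takes these results as input.

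The proof given here uses none of these results. We label the basis of $V^{\otimes r}$ by cosets in the extended affine Weyl group, and send each basis vector to a weighted sum of elements of the \emph{periodic} basis of $\cH$. A single count of inversions shows that the Chevalley generators then act as left multiplications by elements of $\cH$, and a shift of indices shows the same for $R$. Left multiplications commute with right multiplications, so $U$ maps into $\sqnr$ without any relations having to be checked. The image contains the corner of $\sqnr$ belonging to one idempotent, and this idempotent generates the unit ideal of the image, so the image is everything. Only the standard facts about lengths and Hecke algebras listed in \S1.1 are assumed.

Several ingredients are borrowed. The periodic basis comes from Lusztig's periodic module \cite{L80} and Ram's alcove walks \cite{R}. Proposition~\ref{periodic} is a case of results of G\"ortz \cite[Theorem 1.1.1, Lemma 2.1.1]{Go}, and our short proof uses the same idea of a distant alcove. Periodic modules were related to quantum affine algebras through Schur duality by Varagnolo \cite{Va}. The formulas of Proposition~\ref{EF} are akin to the multiplication formulas of \cite{BLM,L99}. The elements of $U$ in Lemma~\ref{corner} are Green's, and the last step is a standard Morita argument (compare \cite[Proposition 2.5.1]{G} and \cite[\S4.1]{DDF}). Our contribution is the direct computation of \S2, which allows these ingredients to replace the machinery described above.

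The main result is Theorem~\ref{main}. In \S4 we check that the isomorphism obtained is Green's map $\kappa$, and deduce the double centralizer property.

\section{The affine Hecke algebra}

Throughout, $n\ge r\ge3$, the base field is $\qv$, and $q=v^2$.

\subsection{The standard basis}

Let $\W$ be the group of bijections $w:\Z\to\Z$ with $w(a+r)=w(a)+r$, composed from right to left. Let $s_i$ exchange $i+kr$ and $i+1+kr$ for all $k\in\Z$, and let $\rho(a)=a-1$, so that $\rho s_{i+1}\rho^{-1}=s_i$. The elements $s_1,\dots,s_r$ generate a Coxeter group $W$ of type $\widehat A_{r-1}$, and $\W=W\rtimes\langle\rho\rangle$. The length function $\ell$ of $W$ is extended by $\ell(w\rho^z)=\ell(w)$. We have $\ell(s_iw)>\ell(w)$ if and only if $w^{-1}(i)<w^{-1}(i+1)$ \cite[\S8.3]{BB}. On the subgroup $\Sym_r=\langle s_1,\dots,s_{r-1}\rangle$, the length is the number of inversions.

The affine Hecke algebra $\cH$ is the Hecke algebra of $W$ \cite[\S7.1]{H} extended by $\rho$. It has a basis $\{T_w:w\in\W\}$, with $T_uT_w=T_{uw}$ whenever $\ell(uw)=\ell(u)+\ell(w)$, and $T_{s_i}^2=(q-1)T_{s_i}+q$. (The last two coefficients are interchanged by a misprint in \cite[Definition 1.2.1]{G}.) It is generated by $T_{s_1}$ and $T_\rho^{\pm1}$.

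Put $\tT_w=v^{-\ell(w)}T_w$. These elements are invertible, $\tT_{s_i}^{-1}=\tT_{s_i}-(v-v^{-1})$, and
\begin{equation}\label{std}
\tT_{\rho w}=T_\rho\tT_w,\qquad
\tT_{s_iw}=\tT_{s_i}^{\,\epsilon}\,\tT_w,\quad\text{where }
\epsilon=\sgn\bigl(w^{-1}(i+1)-w^{-1}(i)\bigr).
\end{equation}

\subsection{The periodic basis}

We need a basis obeying the same rules as \eqref{std}, but with $w^{-1}$ read modulo $r$.

\begin{definition}
For $a\in\Z$, let $\bar a\in\{1,\dots,r\}$ be the residue of $a$ modulo $r$. For $w\in\W$, put $p_w(a)=\overline{w^{-1}(a)}$.
\end{definition}

The function $p_w$ has period $r$ and permutes $\{1,\dots,r\}$, and $p_{uw}=p_w\circ u^{-1}$.

\begin{proposition}\label{periodic}
There is a basis $\{b_w:w\in\W\}$ of $\cH$ such that $b_1=1$ and
\begin{equation}\label{per}
b_{\rho w}=T_\rho b_w,\qquad
b_{s_iw}=\tT_{s_i}^{\,\epsilon}\,b_w,\quad\text{where }
\epsilon=\sgn\bigl(p_w(i+1)-p_w(i)\bigr).
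\end{equation}
\end{proposition}

\begin{proof}
For $N\ge1$, define $t_N\in\W$ by $t_N^{-1}(a)=a+Nr\bar a$, and put $b_w^N=\tT_{wt_N}\tT_{t_N}^{-1}$. Then $b^N_1=1$, and
\[
(wt_N)^{-1}(a)=w^{-1}(a)+Nr\,p_w(a).
\]
Hence, for given $w$ and $i$, the rules \eqref{std} give \eqref{per} for the elements $b^N$ once $N$ is large.

Write $w=s_{i_1}\cdots s_{i_m}\rho^z$ with $m=\ell(w)$. It follows that, for all large $N$,
\[
b_w^N=\tT_{s_{i_1}}^{\,\epsilon_1}\cdots\tT_{s_{i_m}}^{\,\epsilon_m}T_\rho^z
\]
with signs independent of $N$. Let $b_w$ be this eventual value. Then \eqref{per} holds. Expanding the product shows that $b_w-\tT_w$ is a combination of elements $T_u$ with $\ell(u)<\ell(w)$, so the $b_w$ form a basis.
\end{proof}

\subsection{Permutation modules}

A composition $\la$ of $r$, with any number of nonnegative parts, divides $\{1,\dots,r\}$ into consecutive \emph{blocks} of sizes $\la_1,\la_2,\dots$. Let $W_\la\subseteq\Sym_r$ be the subgroup preserving each block, and put
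\[
x_\la=\sum_{u\in W_\la}T_u,\qquad P_\la=\sum_{u\in W_\la}q^{\ell(u)}\ne0.
\]
If $s_i\in W_\la$, then $x_\la$ is a left multiple of $1+T_{s_i}$. Hence $x_\la T_u=q^{\ell(u)}x_\la$ for $u\in W_\la$.

\begin{definition}
Let $\Lambda=\Lambda(n,r)$ be the set of compositions of $r$ with $n$ parts, called \emph{weights}. We define \emph{$q$-tensor space} and the \emph{affine $q$-Schur algebra} by
\[
M=\bigoplus_{\la\in\Lambda}x_\la\cH,\qquad \sqnr=\End_\cH(M).
\]
\end{definition}

The same definitions make sense over $\Z[q,q^{-1}]$. There $M$ is torsion-free and finitely generated over $\cH$, so it does not matter whether one passes to $\qv$ before or after taking endomorphisms.

\begin{definition}
For a composition $\la$ and $w\in\W$, let $\inv_\la(w)$ be the number of pairs $a<a'$ in a common block of $\la$ with $p_w(a)>p_w(a')$. For a coset $C=W_\la w$, put
\[
m_C=\sum_{y\in C}v^{\inv_\la(y)}b_y.
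\]
\end{definition}

\begin{lemma}\label{coset}
For each coset $C\in W_\la\backslash\W$ we have
\[
x_\la b_w=v^{\inv_\la(w)}m_C\quad(w\in C),\qquad\qquad
\sum_{w\in C}q^{\inv_\la(w)}=P_\la.
\]
The elements $m_C$ form a basis of $x_\la\cH$.
\end{lemma}

\begin{proof}
Since $p_{uw}=p_w\circ u^{-1}$, there is a unique $d\in C$ for which $p_d$ increases on each block. Let $u\in W_\la$. For $a,a'$ in a common block, $p_{ud}(a)>p_{ud}(a')$ if and only if $u^{-1}(a)>u^{-1}(a')$. Thus $\inv_\la(ud)=\ell(u)$, which gives the second formula. Also, for $s_i\in W_\la$, the sign in \eqref{per} at $ud$ equals the sign in \eqref{std} at $u$. By induction on $\ell(u)$,
\begin{equation}\label{ud}
b_{ud}=\tT_ub_d\qquad(u\in W_\la).
\end{equation}
Therefore $x_\la b_d=\sum_uv^{\ell(u)}b_{ud}=m_C$, and $x_\la b_{ud}=x_\la\tT_ub_d=v^{\ell(u)}m_C$. This is the first formula. It shows that the $m_C$ span $x_\la\cH$, and they are independent because distinct cosets are disjoint.
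\end{proof}

\section{Tensor space as a sum of permutation modules}

\subsection{Tensor space}

The Hopf algebra $U$ of \cite[\S3.1]{G} is generated by elements $E_i$, $F_i$, $K_i^{\pm1}$ and $R^{\pm1}$, where $i$ is taken modulo $n$. In this section and the next, $\equiv$ denotes congruence modulo $n$.

The natural module $V$ has basis $\{e_t:t\in\Z\}$, and $Re_t=e_{t+1}$. If $t\equiv i$, then $E_ie_{t+1}=e_t$, $F_ie_t=e_{t+1}$ and $K_ie_t=ve_t$. The remaining basis vectors are killed by $E_i$ and $F_i$ and fixed by $K_i$. The elements $K_i$ and $R$ are grouplike, and
\[
\Delta(E_i)=E_i\otimes K_iK_{i+1}^{-1}+1\otimes E_i,\qquad
\Delta(F_i)=K_i^{-1}K_{i+1}\otimes F_i+F_i\otimes1.
\]

For $j\in\Z^r$ put $e_j=e_{j_1}\otimes\cdots\otimes e_{j_r}$. The \emph{weight} of $j$ is the element $\la\in\Lambda$ with $\la_i=\#\{p:j_p\equiv i\}$, and $V_\la$ denotes the span of the $e_j$ of weight $\la$. Given $j$ and a position $p$, let $c_k^<(p)$ and $c_k^>(p)$ count the entries of $j$ congruent to $k$ that lie strictly to the left, and strictly to the right, of position $p$. Let $\delta_p$ be the $p$-th unit vector of $\Z^r$. For $j$ of weight $\la$, the action of $U$ on $V^{\otimes r}$ is then
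\begin{align}
E_ie_j&=\sum_{p:\ j_p\equiv i+1}v^{c_i^>(p)-c_{i+1}^>(p)}\,e_{j-\delta_p},
&K_ie_j&=v^{\la_i}e_j,\label{actE}\\
F_ie_j&=\sum_{p:\ j_p\equiv i}v^{c_{i+1}^<(p)-c_i^<(p)}\,e_{j+\delta_p},
&Re_j&=e_{j+(1,\dots,1)}.\label{actF}
\end{align}
These formulas are all that we use about $U$. They show in particular that $RE_iR^{-1}=E_{i+1}$ and $RF_iR^{-1}=F_{i+1}$ on $V^{\otimes r}$. We write $\gamma:U\to\End(V^{\otimes r})$ for the action.

\subsection{The map $\Theta$}

\begin{definition}
For $\la\in\Lambda$, let $f_\la:\Z\to\Z$ take the value $i$ on the $i$-th block of $\la$ and satisfy $f_\la(a+r)=f_\la(a)+n$. For $w\in\W$, put
\[
f_\la w=\bigl(f_\la(w(1)),\dots,f_\la(w(r))\bigr)\in\Z^r.
\]
\end{definition}

The entry of $f_\la w$ in position $p_w(a)$ is congruent to $f_\la(a)$. So the entries congruent to $i$ occupy the positions $p_w(a)$, with $a$ in the $i$-th block.

\begin{lemma}\label{fibres}
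The map $w\mapsto f_\la w$ sends $\W$ onto the set of $r$-tuples of weight $\la$, and its fibres are the cosets $W_\la w$.
\end{lemma}

\begin{proof}
Elements $w\in\W$ correspond to pairs $(\sigma,k)\in\Sym_r\times\Z^r$ by $w(p)=\sigma(p)+rk_p$ for $1\le p\le r$. Left multiplication by $u\in W_\la$ replaces $(\sigma,k)$ by $(u\sigma,k)$. The $p$-th entry of $f_\la w$ is $f_\la(\sigma(p))+nk_p$, and $1\le f_\la(\sigma(p))\le n$. Giving a tuple of weight $\la$ is thus the same as giving $k$ and the function $f_\la\circ\sigma$, that is, $k$ and the coset $W_\la\sigma$.
\end{proof}

\begin{definition}
Define $\Theta_\la:V_\la\to x_\la\cH$ by
\[
\Theta_\la(e_j)=\sum_{w:\ f_\la w=j}v^{\inv_\la(w)}b_w,
\]
and let $\Theta=\bigoplus_\la\Theta_\la:V^{\otimes r}\to M$.
\end{definition}

By Lemmas \ref{coset} and \ref{fibres}, $\Theta$ is a linear isomorphism, and
\begin{equation}\label{xb}
x_\la b_w=v^{\inv_\la(w)}\,\Theta_\la(e_{f_\la w})\qquad(w\in\W).
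\end{equation}

\subsection{The action of the generators}

\begin{proposition}\label{EF}
Let $1\le i<n$, and let $\la\in\Lambda$ satisfy $\la_{i+1}>0$. Put
\begin{align*}
\mu&=(\la_1,\dots,\la_{i-1},\ \la_i+1,\ \la_{i+1}-1,\ \la_{i+2},\dots,\la_n),\\
\nu&=(\la_1,\dots,\la_{i-1},\ \la_i,\ 1,\ \la_{i+1}-1,\ \la_{i+2},\dots,\la_n).
\end{align*}
Then, for $y\in V_\la$ and $y'\in V_\mu$,
\[
\Theta_\mu(E_iy)=v^{1-\la_{i+1}}P_\nu^{-1}\,x_\mu\Theta_\la(y),\qquad
\Theta_\la(F_iy')=v^{-\la_i}P_\nu^{-1}\,x_\la\Theta_\mu(y').
\]
\end{proposition}

\begin{proof}
Let $a=\la_1+\dots+\la_i+1$. This is the first element of block $i+1$ of $\la$ and the last element of block $i$ of $\mu$. Splitting off $\{a\}$ turns either composition into $\nu$, so $W_\nu$ is the stabilizer of $a$ in both $W_\la$ and $W_\mu$.

Let $w\in\W$ and $p=p_w(a)$. On $\{1,\dots,r\}$, the functions $f_\la$ and $f_\mu$ differ only at $a$, so $f_\mu w=f_\la w-\delta_p$. In particular the numbers $c_k^<(p)$ and $c_k^>(p)$ are the same for these two tuples. Separating the inversions that involve $a$ gives
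\begin{equation}\label{split}
\inv_\la(w)=\inv_\nu(w)+c_{i+1}^<(p),\qquad
\inv_\mu(w)=\inv_\nu(w)+c_i^>(p).
\end{equation}

Now fix $j$ of weight $\la$. By \eqref{xb} for $\mu$,
\[
x_\mu\Theta_\la(e_j)=\sum_{w:\ f_\la w=j}v^{\inv_\la(w)+\inv_\mu(w)}\,\Theta_\mu(e_{f_\mu w}).
\]
The sum is over a coset of $W_\la$. On this coset, $p_w(a)$ runs through the positions $p$ with $j_p\equiv i+1$, and takes each such value on a single coset of $W_\nu$. So \eqref{split} and the second formula of Lemma~\ref{coset}, applied to $\nu$, give
\[
x_\mu\Theta_\la(e_j)=P_\nu\sum_{p:\ j_p\equiv i+1}v^{c_{i+1}^<(p)+c_i^>(p)}\,\Theta_\mu(e_{j-\delta_p}).
\]
Here $c_{i+1}^<(p)=\la_{i+1}-1-c_{i+1}^>(p)$, and the first identity follows from \eqref{actE}.

Summing over a coset of $W_\mu$ instead, we find for $j$ of weight $\mu$ that
\[
x_\la\Theta_\mu(e_j)=P_\nu\sum_{p:\ j_p\equiv i}v^{c_{i+1}^<(p)+c_i^>(p)}\,\Theta_\la(e_{j+\delta_p}).
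\]
Here $c_i^>(p)=\la_i-c_i^<(p)$, and the second identity follows from \eqref{actF}.
\end{proof}

\begin{lemma}\label{rot}
Let $\la\in\Lambda$ and $\la'=(\la_n,\la_1,\dots,\la_{n-1})$. Then
\[
\Theta_{\la'}(Ry)=T_\rho^{-\la_n}\,\Theta_\la(y)\qquad(y\in V_\la).
\]
\end{lemma}

\begin{proof}
Put $m=\la_n$. Adding $m$ and reducing modulo $r$ carries each block of $\la$, in order, onto a block of $\la'$, and $f_{\la'}(a+m)=f_\la(a)+1$ for all $a\in\Z$. For $w\in\W$ put $w'=\rho^{-m}w$, so that $w'(t)=w(t)+m$ and $p_{w'}(a+m)=p_w(a)$. Then
\[
f_{\la'}w'=f_\la w+(1,\dots,1),\qquad
\inv_{\la'}(w')=\inv_\la(w),\qquad b_{w'}=T_\rho^{-m}b_w.
\]
The claim now follows from the definition of $\Theta$.
\end{proof}

\begin{corollary}\label{into}
The algebra $A=\Theta\,\gamma(U)\,\Theta^{-1}$ is contained in $\sqnr$.
\end{corollary}

\begin{proof}
Transported to $M$, each of $K_1,\dots,K_n$, of $E_i$ and $F_i$ for $i<n$, and of $R$ acts on every summand $x_\la\cH$ as left multiplication by an element of $\cH$, possibly zero. These operators therefore commute with the right action of $\cH$. So do $K_i^{-1}$, $R^{-1}$, $E_n=RE_{n-1}R^{-1}$ and $F_n=RF_{n-1}R^{-1}$.
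\end{proof}

\section{The affine $q$-Schur algebra as a quotient of $U$}

In this section we identify $V^{\otimes r}$ with $M$ by means of $\Theta$. Let $1_\la$ be the projection onto $V_\la=x_\la\cH$. Distinct weight spaces have distinct joint eigenvalues under $K_1,\dots,K_n$, so each $1_\la$ is a polynomial in the $K_i$ and lies in $A$.

\subsection{The weight $\om$}

Since $n\ge r$, there is a weight $\om=(1^r,0^{n-r})$. We have $x_\om=1$, so $1_\om\sqnr1_\om$ consists of the left multiplications by elements of $\cH$ on $V_\om=\cH$.

\begin{lemma}\label{corner}
The elements
\[
vF_1E_1-1,\qquad E_rE_{r+1}\cdots E_{n-1}R^{-1},\qquad RF_{n-1}\cdots F_{r+1}F_r
\]
preserve $V_\om=\cH$, and act on it as left multiplication by $T_{s_1}$, $T_\rho$ and $T_\rho^{-1}$ respectively. Consequently $1_\om\sqnr1_\om\subseteq A$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{EF} with $\la=\om$ and $i=1$. Then $P_\nu=1$ and $x_\mu=1+T_{s_1}$, so $F_1E_1$ acts as $v^{-1}(1+T_{s_1})$.

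Next, if $\la_i=0$ and no part of $\la$ exceeds $1$, the same proposition shows that $E_i:V_\la\to V_\mu$ and $F_i:V_\mu\to V_\la$ are both the identity map of $\cH$. Put $\om'=(1^{r-1},0^{n-r},1)$. It follows that $F_{n-1}\cdots F_r:V_\om\to V_{\om'}$ and $E_r\cdots E_{n-1}:V_{\om'}\to V_\om$ are the identity map of $\cH$. (Both products are empty if $n=r$.) By Lemma~\ref{rot}, $R:V_{\om'}\to V_\om$ is left multiplication by $T_\rho^{-1}$. This proves the first assertion. The second follows because $T_{s_1}$ and $T_\rho^{\pm1}$ generate $\cH$.
\end{proof}

\begin{lemma}\label{full}
The two-sided ideal $A1_\om A$ of $A$ contains $1$.
\end{lemma}

\begin{proof}
Suppose that $\la_i=0$ and $\la_{i+1}=m>0$, with indices read modulo $n$. Let $\mu$ be obtained from $\la$ by replacing these two parts $0,m$ by $1,m-1$, and call this step a \emph{move}. By \eqref{actE} and \eqref{actF},
\[
F_i1_\mu E_i1_\la=(v^{1-m}+v^{3-m}+\dots+v^{m-1})\,1_\la.
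\]
So $1_\la$ lies in the ideal if $1_\mu$ does. Since $1=\sum_\la1_\la$, it is enough to reach $\om$ from every weight by moves.

If some part of $\la$ exceeds $1$, then some part is $0$, because $n\ge r$. Reading cyclically, $\la$ then has consecutive parts $0,1,\dots,1,m$ with $m>1$, where the string of ones may be empty. Successive moves turn these into $1,1,\dots,1,m-1$, which lowers the number of zero parts. We therefore reach a weight with all parts at most $1$. Moves with $i<n$ now bring its ones to the front, giving $\om$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Over $\qv$, the map $\kappa:\phi\mapsto\Theta^{-1}\phi\,\Theta$ is an algebra isomorphism from $\sqnr$ onto $\gamma(U)$. Thus $\sqnr$ is isomorphic to $U/\ker\gamma$.
\end{theorem}

\begin{proof}
We must show that $A=\sqnr$. One inclusion is Corollary~\ref{into}. By Lemma~\ref{full}, there is a finite sum $1=\sum_ka_k1_\om a_k'$ with $a_k,a_k'\in A$. Any $\phi\in\sqnr$ can then be written as
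\[
\phi=\sum_{k,l}a_k\,\bigl(1_\om a_k'\,\phi\,a_l1_\om\bigr)\,a_l'.
\]
Each bracket lies in $1_\om\sqnr1_\om$, and hence in $A$ by Lemma~\ref{corner}. So $\phi\in A$.
\end{proof}

\section{Concluding remarks}

\subsection{Comparison with Green's map}

Let $\phi^1_{\la,\om}:\cH\to x_\la\cH$ be left multiplication by $x_\la$, and let $\phi^1_{\om,\la}:x_\la\cH\to\cH$ be the inclusion. Let $\phi^1_{\la,\la}=1_\la$, and let $\phi^w_{\om,\om}$ be left multiplication by $T_w$ on $x_\om\cH$. Since $\phi^1_{\la,\om}\phi^1_{\om,\la}=P_\la1_\la$, the argument of Theorem~\ref{main} shows that these elements, with $w\in\{s_1,\rho,\rho^{-1}\}$, generate $\sqnr$. Green specifies his map by its values on them \cite[Lemma 3.4.2]{G}, and we check that ours takes the same values.

The values prescribed for $\phi^{s_1}_{\om,\om}$ and $\phi^{\rho^{\pm1}}_{\om,\om}$ are the operators on $V_\om$ in Lemma~\ref{corner}, since $RF_{n-1}\cdots F_r=F_n\cdots F_{r+1}R$.

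The other generators lie in the finite $q$-Schur algebra $S_q(n,r)\subseteq\sqnr$. For these the prescription is $\alpha_r(u)\mapsto\gamma(u)$, where $\alpha_r:U(\mathfrak{gl}_n)\to S_q(n,r)$ is the action on $\langle e_1,\dots,e_n\rangle^{\otimes r}$, transported to $\bigoplus_\la x_\la\cH(\Sym_r)$ by the usual identification
\[
e_{f_\la d}\longmapsto\xi_\la\,x_\la\tT_d\qquad(d\in\Sym_r,\ \inv_\la(d)=0).
\]
The $\xi_\la$ are nonzero scalars, fixed by convention. Formula \eqref{ud} for the composition $(r)$ gives $b_d=\tT_d$ for $d\in\Sym_r$. So, by \eqref{xb}, $\Theta$ extends this identification once each $\Theta_\la$ is multiplied by $\xi_\la$. Such a rescaling affects neither Theorem~\ref{main} nor Lemma~\ref{corner}. The $\cH$-linear maps $\Theta\gamma(u)\Theta^{-1}$ and $\alpha_r(u)$ then agree on every $x_\la$, so they are equal. Hence $\kappa(\alpha_r(u))=\gamma(u)$, as required.

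\subsection{The double centralizer property}

The following result recovers \cite[Theorems 2.3.3 and 4.1.2]{G}.

\begin{corollary}
The map $\Theta$ is an isomorphism of $\sqnr$-modules from $V^{\otimes r}$ to $M$, and it sends $e_1\otimes\cdots\otimes e_r$ to $x_\om$. The resulting right action of $\cH$ on $V^{\otimes r}$ is faithful, and the images of $U$ and $\cH$ in $\End(V^{\otimes r})$ are the centralizers of one another.
\end{corollary}

\begin{proof}
The first assertion holds by the definition of $\kappa$ and because $b_1=1$. The action of $\cH$ is faithful on the summand $x_\om\cH=\cH$, and its centralizer is the image of $U$ by Theorem~\ref{main}.

Conversely, let $g\in\End(M)$ commute with $\sqnr$. Then $g$ commutes with $1_\om$, so $g(x_\om)=x_\om h$ for some $h\in\cH$. As $x_\om\cH$ is a free summand of $M$, any $y\in M$ equals $\phi(x_\om)$ for some $\phi\in\sqnr$. Hence $g(y)=\phi(x_\om h)=yh$.
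\end{proof}

\subsection{The hypotheses}

The inequality $n\ge r$ was not used before \S3, so $\Theta$ and Corollary~\ref{into} are available for $n<r$ as well. The base field entered only through three facts: the $P_\la$ are nonzero, the scalars in Lemma~\ref{full} are nonzero, and $1,v,\dots,v^r$ are distinct. The algebra generated by the operators \eqref{actE}, \eqref{actF} and $K_i^{-1}$, $R^{-1}$ is therefore isomorphic to $\End_\cH(M)$ over any field, for any nonzero $v$ such that $v^{2k}\ne1$ for $1\le k\le r$.

\end{document}
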